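\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\uf}{\mathcal{UF}}
\newcommand{\fc}{\mathsf{FC}}
\newcommand{\C}{\mathcal C}

\begin{document}
\title[Commuting ultrapowers and locally free monoids]
{Ultrafilters, commuting ultrapowers and\\ locally free monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that two ultrafilters on the natural numbers commute under
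  the tensor product, up to isomorphism, just when they are powers of
  a single ultrafilter. Solovay proved the corresponding statement
  for $\kappa$-complete ultrafilters on a measurable cardinal
  $\kappa$, where the Rudin--Keisler ordering is well-founded. On the
  natural numbers it is not, and we use a new descent theorem in its
  place. The argument applies to every equation between tensor
  products: any $n$ ultrafilters on the natural numbers lie in a free
  monoid of rank at most $n$.

  We phrase our proofs using Garner's identification of ultrafilters with
  the representables among finite-coproduct-preserving endofunctors
  of $\Set$. As a second application of the descent argument, we find all the
  ultrafilters, on sets of any size, which commute with a given
  ultrafilter on the natural numbers.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{tensor product} $U \otimes V$ of two ultrafilters governs
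the iteration of ultrapowers~\cite{FMS}, and of limits along
ultrafilters. It is associative, so that the isomorphism classes of
ultrafilters on $\N$ form a monoid $\M$, but it is far from
commutative. There is one evident way to have
$U \otimes V \cong V \otimes U$, which is for $U$ and $V$ to be tensor
powers of the same ultrafilter. The \emph{commutation problem} asks
whether there is any other.

For $\kappa$-complete ultrafilters on a measurable cardinal $\kappa$,
a theorem of Solovay, published by Kanamori in
1976~\cite[Theorem~5.7]{Kanamori}, says that there is not. On $\N$,
the work of Frol\'\i k~\cite{Frolik} and Rudin~\cite{Rudin} shows that
commuting ultrafilters are comparable in the Rudin--Frol\'\i k
ordering. As far as we know, the problem on $\N$ has stood there
since: Benhamou's recent account~\cite[\S1]{Benhamou} quotes
comparability for $\N$, and a full criterion only for measurable
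cardinals. Goldberg~\cite[Question~1.1]{Goldberg} asks in general on
which pairs of ultrafilters the tensor product is commutative.
Assuming the generalised continuum hypothesis, he answers this when
the isomorphism is required to be the interchange of coordinates, and
he points out that allowing an arbitrary isomorphism gives a different
condition.

The aim of this paper is to solve the commutation problem on $\N$, in
ZFC. The answer, which is Corollary~\ref{cor:commute} below, is as
follows.

\begin{Thm*}
  Non-principal ultrafilters $U$ and $V$ on $\N$ satisfy
  $U \otimes V \cong V \otimes U$ if and only if
  $U \cong W^{\otimes m}$ and $V \cong W^{\otimes n}$ for some
  ultrafilter $W$ on $\N$ and some $m,n \geqslant 1$. If they do not
  commute, they generate a free submonoid of $\M$ of rank two.
\end{Thm*}

In fact, we can deal with all equations at once. Although $\M$ is not
a free monoid, no finite set of its elements can detect this. Our main
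result, to be proved as Theorem~\ref{thm:main}, is:

\begin{Thm*}
  Any $n$ elements of $\M$ lie in a free submonoid of rank at most~$n$.
\end{Thm*}

To see where the difficulty lies, suppose that $U$ and $V$ commute.
The Frol\'\i k--Rudin theory lets us divide one by the other, say
$V \cong U \otimes V'$, and then $U$ commutes with $V'$. So we may run
Euclid's algorithm. On a measurable cardinal it stops, because the
Rudin--Keisler ordering is well-founded there. On $\N$, not even the
Rudin--Frol\'\i k ordering is well-founded~\cite{Booth}, and there are
infinite sequences of non-principal ultrafilters with
$U_n \cong U_{n+1} \otimes V_n$. One must therefore rule out a pair of
ultrafilters whose ``lengths'' have an irrational ratio. We do so by
showing that, while factors can be removed forever from the right,
they cannot be from the left. This is Theorem~\ref{thm:descent}, and it
holds on arbitrary sets:

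\begin{Thm*}
  There are no sequences of ultrafilters $(U_n)$ and $(V_n)$ such
  that, for all $n$, $V_n$ is countably incomplete and
  $V_n \otimes U_{n+1} \leqslant_{\mathrm{RK}} U_n$.
\end{Thm*}

The proof is a diagonal argument on the pattern of Yablo's
paradox~\cite{Yablo}. It was suggested by the recursion with which
Moore~\cite{Moore} excluded idempotent means on free binary systems.

We use the language of Garner~\cite{Garner}. Building on
B\"orger's characterisation~\cite{Borger} of the ultrafilter functor,
he shows that an element of any finite-coproduct-preserving
endofunctor of $\Set$ has a \emph{type}, which is an ultrafilter, and
that sorting elements by type turns these functors into functors on
Blass's category of ultrafilters~\cite{Blass}. The ultrapower functors
become the representables, and their composition becomes the tensor
product. The commutation problem, which~\cite{Garner} does not
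consider, thus asks when two ultrapower functors $F$ and $G$ satisfy
$FG \cong GF$. Such an isomorphism places two copies of $F$ inside
$FG$. We can compare these copies by evaluating at well-ordered sets,
and can follow types from one to the other.

This comparison also works when only one of the two ultrafilters lives
on $\N$. Here there is a second source of commutation, since a
countably complete ultrafilter commutes with every ultrafilter on
$\N$. Our last result, Theorem~\ref{thm:centraliser}, says that there
is no third.

\begin{Thm*}
  Let $V$ be a non-principal ultrafilter on $\N$. There is an
  ultrafilter $W$ on $\N$, of which $V$ is a power, such that the
  ultrafilters on arbitrary sets which commute with $V$ are, up to
  isomorphism, precisely the $W^{\otimes m} \otimes E$ with
  $m \geqslant 0$ and $E$ countably complete.
\end{Thm*}

We do not classify the commuting pairs in which neither ultrafilter
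contains a countable set. What our method gives for these is described
in Section~\ref{sec:general}.

\section{Background}

\subsection{Ultrafilters, sums and tensor products}
We start by fixing notation. We write $\beta X$ for the set of
ultrafilters on $X$, and $f_!U$ for the pushforward of $U \in \beta X$
along $f \colon X \to Y$. Given $U \in \beta X$ and a family of
ultrafilters $V_x \in \beta Y$, their \emph{limit} is
\[
  \lim\nolimits_{x \to U} V_x = \{S \subseteq Y : S \in V_x
  \text{ for $U$-almost all $x$}\}.
\]

\begin{Defn}
  The category $\uf$ has as objects the ultrafilters on arbitrary
  sets. A map from $U \in \beta X$ to $V \in \beta Y$ is a function
  $f \colon X \to Y$ with $f_!U = V$, taken modulo equality $U$-almost
  everywhere. We write $V \leqslant_{\mathrm{RK}} U$ if there is such
  a map.
\end{Defn}

A map out of $U$ is invertible just when it is injective on a set in
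$U$. We call $U$ \emph{countable} if it contains a countable set, or
equivalently, is isomorphic to an ultrafilter on $\N$. It is
\emph{countably complete} if it is closed under countable
intersections, or equivalently, if all its pushforwards to $\N$ are
principal. Principal ultrafilters have both properties, and are the
only ones that do.

\begin{Defn}
  Given $U \in \beta X$ and $V_x \in \beta Y_x$ for $x \in X$, the
  \emph{sum} $\sum_{x \to U} V_x$ is the ultrafilter on
  $\{(x,y) : x \in X, y \in Y_x\}$ consisting of those $S$ such that
  $\{y : (x,y) \in S\} \in V_x$ for $U$-almost all $x$. The
  \emph{tensor product} $U \otimes V$ is the sum of the constant
  family with value $V$. We say that $U$ and $V$ \emph{commute} if
  $U \otimes V \cong V \otimes U$ in $\uf$.
\end{Defn}

Sums are associative, and up to isomorphism a sum depends only on the
isomorphism classes of almost all of its terms. If the $V_x$ live on a
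common set, and almost all of them contain members of a pairwise
disjoint family $(S_x)$, with $S_x \in V_x$, then
$(x,y) \mapsto y$ is an isomorphism
\begin{equation}\label{eq:disjoint}
  \sum\nolimits_{x \to U} V_x \cong \lim\nolimits_{x \to U} V_x.
\end{equation}
We write $\M$ for the monoid of isomorphism classes of countable
ultrafilters under $\otimes$. Its unit $1$ is the class of the
principal ultrafilters, and we take $W^{\otimes 0}$ to be principal.

The next two lemmas are standard. The first uses the fact that every
endomorphism in $\uf$ is an identity~\cite[\S2]{Blass}.

\begin{Lemma}\label{lem:rigid}
  If $A \otimes W \cong A$ or $W \otimes A \cong A$, then $W$ is
  principal.
\end{Lemma}
\begin{proof}
  Projecting from the product to $A$, and returning by the given
  isomorphism, yields an endomorphism and hence the identity. So there
  is a function $\psi$ such that, almost everywhere, the
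  $W$-coordinate $w$ and the $A$-coordinate $x$ satisfy $w = \psi(x)$.
  In the first case, it follows that $\{\psi(x)\} \in W$ for some $x$.
  In the second, $\psi^{-1}(w) \in A$ for $W$-almost all $w$, and this
  can hold for only one $w$.
\end{proof}

\begin{Lemma}\label{lem:fibres}
  If an isomorphism
  $\psi \colon \sum_{x \to A} B_x \to \sum_{x \to A} B'_x$ commutes
  with the projections to $A$, then $B_x \cong B'_x$ for $A$-almost
  all $x$.
\end{Lemma}
\begin{proof}
  We may represent $\psi$ as $(x,y) \mapsto (x, \psi_x(y))$, where
  almost every $\psi_x$ is injective on a set in $B_x$. If
  $(\psi_x)_!B_x \neq B'_x$ for almost all $x$, choose for these $x$ a
  set $S_x \in (\psi_x)_!B_x \setminus B'_x$. Then
  $\{(x,y) : y \in S_x\}$ lies in $\psi_!(\sum_{x \to A} B_x)$ but not
  in $\sum_{x \to A} B'_x$, which is impossible.
\end{proof}

\subsection{Ultrapower functors and types}
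For $U \in \beta X$, the \emph{ultrapower functor}
$F_U \colon \Set \to \Set$ sends $Z$ to the set of classes $[f]$ of
functions $f \colon X \to Z$ modulo $U$. Constant functions give a
natural transformation $\eta \colon 1 \Rightarrow F_U$, and we call the
elements in its image \emph{standard}. Thus $F_U\N$ has a non-standard
element just when $U$ is countably incomplete.

Let $\fc$ be the category of finite-coproduct-preserving endofunctors
of $\Set$. For $T \in \fc$, the \emph{type} of $t \in TX$ is
\[
  \tau(t) = \{S \subseteq X : t \text{ is in the image of }
  TS \to TX\}.
\]
Part (i) of the following is due to B\"orger~\cite{Borger}, and the
rest is found in~\cite[\S3]{Garner}; part (iii) goes back
to~\cite{FMS}.

\begin{Thm}\label{thm:garner}
  \leavevmode
  \begin{enumerate}[(i)]
  \item The functor $\beta$ is terminal in $\fc$, and the unique map
    $T \Rightarrow \beta$ is $\tau$.
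  \item Sending $T$ to the functor
    $U \mapsto \{t \in TX : \tau(t) = U\}$, for $U \in \beta X$, gives
    an equivalence $\fc \simeq [\uf, \Set]$, under which $F_U$
    corresponds to the representable at $U$.
  \item Currying gives isomorphisms $F_{U \otimes V} \cong F_U F_V$.
  \end{enumerate}
\end{Thm}

We use this in two ways. By (ii) and the Yoneda lemma, each natural
transformation $F_V \Rightarrow F_U$ has the form
$[f] \mapsto [f \circ r]$ for a unique map $r \colon U \to V$ of $\uf$.
In particular, by (iii), $U$ and $V$ commute just when
$F_UF_V \cong F_VF_U$. By (i), all natural transformations in $\fc$
preserve types. Directly from the definition, the type of
$[f] \in F_UZ$ is $f_!U$, while for a family of elements $t_y \in TZ$,
the type of $[t_y] \in F_VTZ$ is
\begin{equation}\label{eq:typelimit}
  \tau([t_y]) = \lim\nolimits_{y \to V} \tau(t_y).
\end{equation}

\subsection{Ultrapowers of well-ordered sets}
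A linear order on $Z$ extends to one on $F_UZ$, and so does any
finitary operation on $Z$. Since natural transformations between
ultrapower functors are given by precomposition, their components are
order-embeddings which commute with these operations and fix the
standard elements.

If $F$ and $G$ are ultrapower functors, then so is $FG$. \emph{We
  always regard $F$ as a subfunctor of $FG$ via $F\eta$.} For
$k \in GZ$, we write $\bar k \in FGZ$ for the class of the constant
family with value $k$; the map $k \mapsto \bar k$ is the natural
transformation $\eta G \colon G \Rightarrow FG$.

\begin{Lemma}\label{lem:order}
  Let $F$ and $G$ be ultrapower functors, and $\Lambda$ a well-ordered
  set.
  \begin{enumerate}[(i)]
  \item $F\N$ is an initial segment of $FG\N$.
  \item If $m \in F\N$ and $k \in G\N$ is non-standard, then
    $m < \bar k$.
  \item If $\mu \in FG\Lambda$ is bounded above by an element of
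    $F\Lambda$, then there is a least $\nu \in F\Lambda$ with
    $\mu \leqslant \nu$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  Parts (i) and (ii) hold coordinatewise, since an element of $G\N$
  which lies below a standard element is standard. For (iii), write
  $\mu = [\mu_x]$ with $\mu_x \in G\Lambda$. For almost all $x$, there
  is a standard upper bound for $\mu_x$, and hence a least one
  $\nu_x \in \Lambda$. Take $\nu = [\nu_x]$.
\end{proof}

\section{The main theorem}

In this section, we show that $\M$ is locally free. We need to know
that its elements can be divided, and that division cannot go on
forever.

\subsection{The Frol\'\i k--Rudin theorem}
The first of these facts is essentially due to Frol\'\i k and
Rudin~\cite{Frolik,Rudin}; see also~\cite[Theorem~5.5]{Kanamori}. We
give a proof of the form that we need.

\begin{Prop}\label{prop:levi}
  The monoid $\M$ has the following properties.
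  \begin{enumerate}[(i)]
  \item If $ab = cd$, then there is some $w$ such that either $c = aw$
    and $b = wd$, or $a = cw$ and $d = wb$.
  \item It is left and right cancellative.
  \item If $ab = 1$, then $a = b = 1$.
  \end{enumerate}
\end{Prop}
\begin{proof}
  Let $\theta \colon A \otimes B \to C \otimes D$ be an isomorphism,
  where all four ultrafilters are on $\N$. Write $\pi$ for either
  first projection, and put $p = \pi\theta$. Then $[\pi]$ and $[p]$
  are comparable in $F_{A \otimes B}\N$, and after interchanging the
  two sides if necessary, we may suppose that $[\pi] \leqslant [p]$.
  So $[\pi\theta^{-1}] \leqslant [\pi]$ in $F_CF_D\N$. By
  Lemma~\ref{lem:order}(i), there is $g \colon \N \to \N$ with
  $[\pi\theta^{-1}] = [g\pi]$; that is, $\pi = gp$ almost everywhere
  for $A \otimes B$.

  Write $[p] \in F_AF_B\N$ as $[p_x]$, and let $W_x$ be the type of
  $p_x \in F_B\N$. Since $[p]$ has type $C$, we have
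  $C = \lim_{x \to A} W_x$ by~\eqref{eq:typelimit}; and since
  $\pi = gp$, we have $g^{-1}(x) \in W_x$ for almost all $x$. So
  by~\eqref{eq:disjoint} there is an isomorphism
  $C \cong \sum_{x \to A} W_x$, under which $g$ becomes the projection
  to $A$. Now $\theta$ becomes an isomorphism
  $\sum_{x \to A} B \cong \sum_{x \to A} (W_x \otimes D)$ commuting
  with the projections to $A$. By Lemma~\ref{lem:fibres}, we conclude
  that
  \begin{equation}\label{eq:weaklevi}
    C \cong \sum\nolimits_{x \to A} W_x \qquad \text{and} \qquad
    B \cong W_x \otimes D \ \text{ for $A$-almost all $x$.}
  \end{equation}

  If $B \cong D$, then Lemma~\ref{lem:rigid} shows that almost every
  $W_x$ is principal, so that $C \cong A$. This proves right
  cancellation. Applying it to~\eqref{eq:weaklevi} in the general
  case, we see that almost all the $W_x$ are isomorphic to a single
  $W$. Thus $C \cong A \otimes W$ and $B \cong W \otimes D$, which
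  proves (i). If now $A \cong C$, then $W$ is principal by
  Lemma~\ref{lem:rigid}, so that $B \cong D$; this proves left
  cancellation. Finally, (iii) holds since $A$ and $B$ are
  pushforwards of $A \otimes B$.
\end{proof}

\subsection{Descent}
We now come to the diagonal argument. It will be used twice, so we
state it in a form which covers both uses.

\begin{Defn}
  Let $F$, $F'$ and $G$ be ultrapower functors. A \emph{threshold} for
  a natural transformation $\alpha \colon F' \Rightarrow FG$ is a
  non-standard $u \in F\N$ such that $u < \alpha(k)$ for every
  non-standard $k \in F'\N$.
\end{Defn}

Define an operation $\chi$ on $\N$ by
\[
  \chi(u,k) =
  \begin{cases}
    k+1 & \text{if $k < u$;}\\
    0 & \text{otherwise.}
  \end{cases}
\]
Its extension to any ultrapower of $\N$ is given by the same formula.
Note that $\chi(u,k) \leqslant u$ for every $k$.

\begin{Lemma}\label{lem:yablo}
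  For each $n \in \N$, let $F_n$ and $G_n$ be ultrapower functors, and
  let $\alpha_n \colon F_{n+1} \Rightarrow F_nG_n$ have a threshold
  $u_n$. There is no sequence of elements $k_n \in F_n\N$ such that
  \begin{equation}\label{eq:yablo}
    k_n = \chi(u_n, \alpha_n(k_{n+1})) \qquad \text{for all $n$.}
  \end{equation}
\end{Lemma}
\begin{proof}
  If $k_{n+1}$ is standard, then $\alpha_n(k_{n+1})$ is the same
  standard number, and is less than $u_n$; so $k_n = k_{n+1} + 1$. If
  $k_{n+1}$ is non-standard, then $\alpha_n(k_{n+1}) > u_n$, and so
  $k_n = 0$. In either case, $k_n$ is standard. As this is true for
  every $n$, the first case always applies, and the $k_n$ form a
  strictly decreasing sequence of natural numbers.
\end{proof}

\begin{Thm}\label{thm:descent}
  There are no sequences of ultrafilters $(U_n)$ and $(V_n)$ such
  that, for all $n$, $V_n$ is countably incomplete and
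  $V_n \otimes U_{n+1} \leqslant_{\mathrm{RK}} U_n$.
\end{Thm}
\begin{proof}
  Suppose that there are. Let $U_n$ live on $X_n$, and put
  $F_n = F_{U_n}$. By Theorem~\ref{thm:garner}, we have natural
  transformations $\sigma_n \colon F_{V_n}F_{n+1} \Rightarrow F_n$.
  Define $\alpha_n \colon F_{n+1} \Rightarrow F_n$ by
  $\alpha_n(k) = \sigma_n(\bar k)$. Choose a non-standard
  $m_n \in F_{V_n}\N$, and put $u_n = \sigma_n(m_n)$. By
  Lemma~\ref{lem:order}(ii), $u_n$ is a threshold for $\alpha_n$,
  where we take $G_n$ to be the identity functor.

  Represent $u_n$ by a function $u_n \colon X_n \to \N$, and
  $\alpha_n$ by a function $r_n \colon X_n \to X_{n+1}$. In the compact
  space
  \[
    \prod_{n \in \N}\, \prod_{x \in X_n} \{0, 1, \dots, u_n(x)\},
  \]
  whose points we write as sequences of functions
  $f_n \colon X_n \to \N$, consider the equations
  \[
    f_n(x) = \chi\bigl(u_n(x), f_{n+1}(r_n(x))\bigr)
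    \qquad (n \in \N,\ x \in X_n).
  \]
  Each involves two coordinates, and so defines a closed set. For any
  $N$, those with $n < N$ have a common solution: take $f_n = 0$ for
  $n \geqslant N$, and use the equations to define
  $f_{N-1}, \dots, f_0$ in turn. By compactness, they all have a
  common solution. But then the classes $k_n = [f_n]$
  satisfy~\eqref{eq:yablo}, contradicting Lemma~\ref{lem:yablo}.
\end{proof}

In particular, there is no sequence in $\M$ with $t_n = v_nt_{n+1}$
and $v_n \neq 1$ for all $n$. The order of the factors matters here.

\begin{Ex}\label{ex:notfree}
  Let $D$ and $V$ be non-principal ultrafilters on $\N$, and put
  $U_n = \sum_{m \to D} V^{\otimes (m-n)}$, ignoring the finitely many
  terms with $m < n$. Each $U_n$ is countable and non-principal, and
  $U_n \cong U_{n+1} \otimes V$ by associativity. Thus
  $U_0 \cong U_n \otimes V^{\otimes n}$ has factorisations into
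  arbitrarily many non-principal factors, which shows that $\M$ is not
  a free monoid.
\end{Ex}

\subsection{The main theorem}
We can now run Euclid's algorithm. For more than two elements, this
takes the form of the Nielsen reduction used in the combinatorics of
words.

\begin{Thm}\label{thm:main}
  Any $n$ elements of $\M$ lie in a free submonoid of rank at most~$n$.
\end{Thm}
\begin{proof}
  Call a tuple $(s_1, \dots, s_n)$ in $\M$ \emph{reduced} if distinct
  words in the alphabet $\{i : s_i \neq 1\}$ have distinct values in
  $\M$. A reduced tuple generates a free monoid of rank at most $n$.

  If a tuple is not reduced, take two distinct words with the same
  value. By left cancellation, we may delete their longest common
  prefix. Neither of the remaining words is empty, by
  Proposition~\ref{prop:levi}(iii). So we have $s_ib = s_jd$ for some
  $b,d \in \M$ and some $i \neq j$ with $s_i, s_j \neq 1$. By
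  Proposition~\ref{prop:levi}(i), after interchanging $i$ and $j$ if
  necessary, we have $s_j = s_iw$ for some $w$. Replace the $j$th
  entry of the tuple by $w$. The submonoid generated by the new tuple
  contains all entries of the old one.

  Starting from the given elements, we repeat this step for as long as
  the tuple is not reduced. If this went on forever, some position
  would be changed infinitely often, and its successive values would
  satisfy $t_l = v_lt_{l+1}$ with $v_l \neq 1$. This contradicts
  Theorem~\ref{thm:descent}. So we reach a reduced tuple, and the free
  monoid which it generates contains the given elements.
\end{proof}

\begin{Cor}\label{cor:commute}
  For non-principal countable ultrafilters $U$ and $V$, the following
  are equivalent:
  \begin{enumerate}[(i)]
  \item $U \otimes V \cong V \otimes U$;
  \item $F_UF_V \cong F_VF_U$;
  \item Some two distinct words in two letters give isomorphic tensor
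    products when $U$ and $V$ are substituted for the letters;
  \item $U \cong W^{\otimes m}$ and $V \cong W^{\otimes n}$ for some
    countable $W$ and some $m, n \geqslant 1$.
  \end{enumerate}
\end{Cor}
\begin{proof}
  Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:garner},
  and clearly (iv) $\Rightarrow$ (i) $\Rightarrow$ (iii). In a free
  monoid, two non-empty words which satisfy a non-trivial relation are
  powers of a single word~\cite[\S1.2]{Lothaire}. So (iii)
  $\Rightarrow$ (iv) by Theorem~\ref{thm:main}.
\end{proof}

Call a non-principal countable ultrafilter \emph{primitive} if it is
not isomorphic to $W^{\otimes n}$ for any $W$ and any $n \geqslant 2$.

\begin{Cor}\label{cor:root}
  Each non-principal countable $V$ is isomorphic to a power of a
  primitive ultrafilter $W$, which is unique up to isomorphism. The
  countable ultrafilters which commute with $V$ are, up to
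  isomorphism, the $W^{\otimes m}$ for $m \geqslant 0$.
\end{Cor}
\begin{proof}
  If $V$ were not a power of a primitive ultrafilter, we could take
  roots repeatedly to obtain non-principal $V = V_0, V_1, \dots$ with
  $V_l \cong V_{l+1}^{\otimes n_l} \otimes V_{l+1}$ and
  $n_l \geqslant 1$, contradicting Theorem~\ref{thm:descent}. If two
  primitive ultrafilters have isomorphic positive powers, then by
  Corollary~\ref{cor:commute} they are powers of a single ultrafilter,
  and so are isomorphic. Lastly, if a non-principal countable $U$
  commutes with $V$, then both are powers of some $W'$. By the
  uniqueness just proved, $W'$ is a power of $W$.
\end{proof}

We call this $W$ the \emph{primitive root} of $V$.

\subsection{Relation to word equations}
Theorem~\ref{thm:main} reduces any question about equations between
finitely many tensor products to a question about words.

\begin{Cor}
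  A finite system of equations and inequations in the language of
  monoids has a solution in $\M$ if and only if it has one in the free
  monoid on two generators.
\end{Cor}
\begin{proof}
  A solution in $\M$ lies in a finitely generated free monoid, and
  this embeds in the free monoid on two generators. Conversely, $\M$
  is uncountable, since there are $2^{\mathfrak c}$ ultrafilters on
  $\N$ and at most $\mathfrak c$ in each isomorphism class. So by
  Corollary~\ref{cor:root} it has two elements which do not commute,
  and by Corollary~\ref{cor:commute} these generate a free monoid of
  rank two.
\end{proof}

Theorems about free monoids now apply to ultrafilters. For example,
by Lyndon and Sch\"utzenberger's theorem~\cite{LS}, if countable
ultrafilters satisfy
$U^{\otimes l} \otimes V^{\otimes m} \cong W^{\otimes n}$ with
$l,m,n \geqslant 2$, then all three are powers of a single
ultrafilter.

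\section{A generalisation to arbitrary sets}

The proof of Proposition~\ref{prop:levi} began by comparing two
projections as elements of an ultrapower of $\N$, and this step is not
available on uncountable sets. In this section, we use ultrapowers of
larger well-ordered sets to show that an ultrafilter which commutes
with a countable one is countable itself, apart from a countably
complete factor.

\subsection{Comparing two copies of an ultrapower}
Let $F = F_U$ and $G = F_V$, where $U \in \beta X$ and
$V \in \beta Y$. A natural transformation
$\alpha \colon F \Rightarrow FG$ gives a second copy of $F$ in $FG$,
besides the canonical one. By Theorem~\ref{thm:garner}, it is
represented by a function $r \colon X \times Y \to X$ with
$r_!(U \otimes V) = U$.

Our first result says that the canonical copy is the lower of the two.
It is an instance of Goldberg's theorem~\cite[\S3.3]{Goldberg} that the
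Ketonen order is irreflexive on arbitrary ultrafilters, and we follow
his proof.

\begin{Prop}\label{prop:goldberg}
  If $\alpha \colon F \Rightarrow FG$ and $\Lambda$ is well-ordered,
  then $h \leqslant \alpha(h)$ for all $h \in F\Lambda$.
\end{Prop}
\begin{proof}
  Suppose that $\alpha(h) < h$, and represent $h$ by a function
  $X \to \Lambda$, so that $h(r(x,y)) < h(x)$ almost everywhere for
  $U \otimes V$. Define $f \colon X \to \{0,1\}$ by recursion on
  $h(x)$, as follows. Let $g(x,y)$ be $1 - f(r(x,y))$ if
  $h(r(x,y)) < h(x)$, and $0$ otherwise; and let $f(x)$ be the value
  taken by $g(x,y)$ for $V$-almost all $y$. Then
  $[f] = [g] = 1 - \alpha([f])$ in $FG\{0,1\}$. But $[f]$ is standard,
  and so $\alpha([f]) = [f]$, a contradiction.
\end{proof}

Combining this recursion with Lemma~\ref{lem:yablo} turns
irreflexivity into well-foundedness.

\begin{Prop}\label{prop:wellfounded}
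  If $\alpha \colon F \Rightarrow FG$ has a threshold and $\Lambda$ is
  well-ordered, then there is no sequence of elements
  $h_n \in F\Lambda$ with $\alpha(h_{n+1}) < h_n$ for all $n$.
\end{Prop}
\begin{proof}
  Suppose that there is. Represent the $h_n$ by functions
  $X \to \Lambda$, and the threshold by $u \colon X \to \N$. We define
  $f_n(x) \in \N$ for all pairs $(n,x)$ together, by recursion on
  $h_n(x) \in \Lambda$. Put
  \[
    g_n(x,y) =
    \begin{cases}
      \chi\bigl(u(x), f_{n+1}(r(x,y))\bigr) &
      \text{if $h_{n+1}(r(x,y)) < h_n(x)$;}\\
      0 & \text{otherwise.}
    \end{cases}
  \]
  As $g_n(x,y) \leqslant u(x)$ for all $y$, there is a single value
  which it takes for $V$-almost all $y$, and we let $f_n(x)$ be this
  value. Then $[f_n] = [g_n]$ in $FG\N$. By hypothesis, the first
  clause in the definition of $g_n$ applies almost everywhere for
  $U \otimes V$. So $[f_n] = \chi(u, \alpha([f_{n+1}]))$ for all $n$,
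  contradicting Lemma~\ref{lem:yablo}.
\end{proof}

\subsection{Types in commuting ultrapowers}
Suppose now that $V$ is countably incomplete and commutes with $U$.
Fix an isomorphism $\theta \colon GF \Rightarrow FG$, and define
\begin{equation}\label{eq:alpha}
  \alpha \colon F \Rightarrow FG \qquad \text{by} \qquad
  \alpha(\rho) = \theta(\bar\rho).
\end{equation}

\begin{Lemma}\label{lem:fixed}
  In this situation:
  \begin{enumerate}[(i)]
  \item If $U$ is countably incomplete, then $\alpha$ has a threshold;
  \item If $\rho \in FZ$ satisfies $\alpha(\rho) = \rho$, then
    $\tau(\rho)$ is countably complete.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  For (i), choose non-standard elements $w \in F\N$ and
  $m \in G\N \subseteq GF\N$, and let $u = \min(w, \theta(m))$ in
  $FG\N$. Then $u$ is non-standard, and lies in $F\N$ by
  Lemma~\ref{lem:order}(i). If $k \in F\N$ is non-standard, then
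  $m < \bar k$ in $GF\N$ by Lemma~\ref{lem:order}(ii), and so
  $u \leqslant \theta(m) < \alpha(k)$.

  For (ii), suppose that $\tau(\rho)$ is countably incomplete. Then
  there is $g \colon Z \to \N$ for which $k = Fg(\rho)$ is
  non-standard, and $\alpha(k) = k$ by naturality. In particular $U$
  is countably incomplete, so that $\alpha$ has a threshold $u$. We
  have $u < \alpha(k) = k$, and applying
  Proposition~\ref{prop:goldberg} to $k - u \in F\N$ gives
  \[
    k - u \leqslant \alpha(k - u) = k - \alpha(u).
  \]
  Thus $\alpha(u) \leqslant u$. But $u$ is non-standard and a
  threshold, so $u < \alpha(u)$.
\end{proof}

Say that $\C \subseteq \beta X$ is \emph{closed under $V$-limits} if
$\lim_{y \to V} W_y \in \C$ whenever each $W_y \in \C$.

\begin{Thm}\label{thm:closure}
  Let $U \in \beta X$ commute with a countably incomplete ultrafilter
  $V$. If $\C \subseteq \beta X$ contains the countably complete
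  ultrafilters on $X$ and is closed under $V$-limits, then $U \in \C$.
\end{Thm}
\begin{proof}
  Suppose that $U \notin \C$, so that in particular $U$ is countably
  incomplete. Well-order $X$, and consider the subset
  \[
    B = \{\rho \in FX : \tau(\rho) \notin \C\}
  \]
  of the linearly ordered set $FX$. It is non-empty, since the class
  of the identity function has type $U$.

  For each $\rho \in B$, choose a family $(\rho_y)_{y \in Y}$ in $FX$
  with $\theta([\rho_y]) = \rho$. Since natural transformations
  preserve types, we have $\tau(\rho) = \lim_{y \to V} \tau(\rho_y)$
  by~\eqref{eq:typelimit}. As $\C$ is closed under $V$-limits, it
  follows that $\rho_y \in B$ for almost all $y$, and we may arrange
  that this holds for all $y$. By Proposition~\ref{prop:goldberg}, we
  have $\theta([\rho_y]) \leqslant \theta(\bar\rho)$, so that
  $\rho_y \leqslant \rho$ for almost all $y$. We now make two claims.

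  (i) \textbf{$B$ has no least element.} If $\rho$ were least, we
  would have $\rho_y = \rho$ for almost all $y$, that is,
  $\alpha(\rho) = \rho$. Then $\tau(\rho) \in \C$ by
  Lemma~\ref{lem:fixed}(ii), which is impossible.

  (ii) \textbf{For each $\rho \in B$ there is $\rho' \in B$ with
    $\alpha(\rho') < \rho$.} By (i), the least size $\kappa$ of a
  coinitial subset of $B$ is an infinite cardinal. There is a strictly
  decreasing coinitial sequence $(\lambda^\xi)_{\xi < \kappa}$ in $B$,
  and every subset of $B$ of size less than $\kappa$ has a lower bound
  in $B$.

  Suppose that the claim fails at $\rho$. Then, for each $\xi$, we
  have $\rho \leqslant \alpha(\lambda^\xi)$, which says that
  $\rho_y \leqslant \lambda^\xi$ for almost all $y$. So if $\xi(y)$ is
  the least $\xi$ with $\lambda^\xi < \rho_y$, then for each
  $\xi < \kappa$ we have $\xi(y) > \xi$ for almost all $y$. For each
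  $y$, choose a lower bound $\mu_y \in B$ for the set
  \[
    \{(\lambda^\xi)_y : \xi \leqslant \xi(y)\} \subseteq B,
  \]
  and put $\mu = \theta([\mu_y]) \in FGX$. For each $\xi$, we have
  $\mu_y \leqslant (\lambda^\xi)_y$ for almost all $y$, and therefore
  $\mu \leqslant \lambda^\xi$. By Lemma~\ref{lem:order}(iii), there is
  a least $\nu \in FX$ with $\mu \leqslant \nu$. This $\nu$ lies below
  every $\lambda^\xi$, and so strictly below every element of $B$. On
  the other hand, Proposition~\ref{prop:goldberg} gives
  \[
    \theta([\mu_y]) = \mu \leqslant \nu \leqslant \alpha(\nu)
    = \theta(\bar\nu),
  \]
  so that $\mu_y \leqslant \nu$ for almost all $y$. Since
  $\mu_y \in B$, this is a contradiction, and the claim is proved.

  By (ii), there is a sequence $(h_n)$ in $B$ with
  $\alpha(h_{n+1}) < h_n$ for all $n$. But $\alpha$ has a threshold by
  Lemma~\ref{lem:fixed}(i), so this contradicts
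  Proposition~\ref{prop:wellfounded}.
\end{proof}

\subsection{The centraliser of a countable ultrafilter}
We need two elementary facts about countably complete ultrafilters.
The first is well known; see~\cite[\S2.2]{Goldberg}.

\begin{Lemma}\label{lem:complete}
  \leavevmode
  \begin{enumerate}[(i)]
  \item A countable ultrafilter $D$ commutes with any countably
    complete $E$.
  \item Let $D$ and $D'$ be ultrafilters on countable sets, and let
    all the $E_i$ and $E'_j$ be countably complete. If
    $\sum_{i \to D} E_i \cong \sum_{j \to D'} E'_j$, then there is an
    isomorphism $\varphi \colon D \to D'$ with
    $E_i \cong E'_{\varphi(i)}$ for $D$-almost all $i$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  For (i), if $R \in D \otimes E$, then on intersecting countably many
  fibres we find a rectangle $S \times T \subseteq R$ with $S \in D$
  and $T \in E$. So the transpose of $R$ is in $E \otimes D$, and
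  interchanging coordinates is an isomorphism.

  For (ii), let $\psi$ be the given isomorphism. By countable
  completeness, the first coordinate of $\psi(i,z)$ takes a single
  value $\varphi(i)$ for $E_i$-almost all $z$. This defines a map
  $\varphi \colon D \to D'$ which commutes with $\psi$ and the
  projections. The same construction applied to $\psi^{-1}$ gives an
  inverse for $\varphi$. Reindexing along $\varphi$, we may view
  $\psi$ as an isomorphism
  $\sum_{i \to D} E_i \cong \sum_{i \to D} E'_{\varphi(i)}$ commuting
  with the projections to $D$, and Lemma~\ref{lem:fibres} applies.
\end{proof}

\begin{Thm}\label{thm:centraliser}
  Let $V$ be a non-principal ultrafilter on $\N$ with primitive root
  $W$. An ultrafilter $U$ on an arbitrary set commutes with $V$ if and
  only if $U \cong W^{\otimes m} \otimes E$ for some $m \geqslant 0$
  and some countably complete $E$.
\end{Thm}
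\begin{proof}
  The ``if'' direction follows from Lemma~\ref{lem:complete}(i). For
  the converse, let $U \in \beta X$ commute with $V$. Let
  $\C \subseteq \beta X$ consist of all limits $\lim_{i \to D} E_i$ in
  which $D$ lives on a countable set and each $E_i$ is countably
  complete. This contains the countably complete ultrafilters. It is
  closed under $V$-limits, since a $V$-limit of limits along
  ultrafilters $D_y$ is a limit along $\sum_{y \to V} D_y$. So
  $U \in \C$ by Theorem~\ref{thm:closure}; say
  $U = \lim_{i \to D} E_i$.

  By pushing $D$ forward along $i \mapsto E_i$, we may assume the $E_i$
  to be distinct. For $i \neq j$, choose sets $S_{ij} \in E_i$ with
  $S_{ij} \cap S_{ji} = \emptyset$. The sets
  $\bigcap_{j \neq i} S_{ij} \in E_i$ are pairwise disjoint, and so
  $U \cong \sum_{i \to D} E_i$ by~\eqref{eq:disjoint}. Using
  associativity and Lemma~\ref{lem:complete}(i), we now have
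  \[
    U \otimes V \cong \sum_{i \to D} (V \otimes E_i)
    \cong \sum_{(i,y) \to D \otimes V} E_i
    \qquad \text{and} \qquad
    V \otimes U \cong \sum_{(y,i) \to V \otimes D} E_i.
  \]
  So Lemma~\ref{lem:complete}(ii) gives an isomorphism
  $\varphi = (p,q) \colon D \otimes V \to V \otimes D$ such that
  $E_i \cong E_{q(i,y)}$ for almost all $(i,y)$. In particular, $D$
  commutes with $V$, and so $D \cong W^{\otimes m}$ for some $m$ by
  Corollary~\ref{cor:root}.

  It remains to show that almost all the $E_i$ are isomorphic. Choose
  an $\N$-valued function $c$ such that $c(i) = c(j)$ just when
  $E_i \cong E_j$. The isomorphism $\varphi$ induces
  $\theta \colon F_VF_D \Rightarrow F_DF_V$, and the associated
  transformation $\alpha$ of~\eqref{eq:alpha} sends $[c]$ to
  $[c \circ q]$. Since $c(q(i,y)) = c(i)$ almost everywhere, we have
  $\alpha([c]) = [c]$. By Lemma~\ref{lem:fixed}(ii), the type $c_!D$
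  of $[c]$ is countably complete, and hence principal. So almost all
  the $E_i$ are isomorphic to a single $E$, and
  $U \cong D \otimes E \cong W^{\otimes m} \otimes E$.
\end{proof}

\subsection{Relation to the general commutation problem}
\label{sec:general}
There is a non-principal countably complete ultrafilter on a set $X$
just when there is a measurable cardinal $\kappa \leqslant |X|$. So
Theorem~\ref{thm:centraliser} shows that the powers of its primitive
root are the only ultrafilters commuting with a non-principal
$V \in \beta\N$ if, and only if, there is no measurable cardinal.

When neither ultrafilter is assumed countable,
Theorem~\ref{thm:closure} still gives a restriction. The \emph{size} of
an ultrafilter is the least cardinality of a set in it.

\begin{Cor}
  Let $U$ and $V$ be non-principal ultrafilters on sets $X$ and $Y$,
  and suppose that no measurable cardinal is at most
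  $\max(|X|,|Y|)$. If $U$ and $V$ commute, then they have the same
  size.
\end{Cor}
\begin{proof}
  Both are countably incomplete. If $V$ has size $\lambda$, then the
  ultrafilters on $X$ of size at most $\lambda$ are closed under
  $V$-limits, and include the countably complete ones, as these are
  principal. So $U$ has size at most $\lambda$ by
  Theorem~\ref{thm:closure}. The reverse inequality follows by
  symmetry.
\end{proof}

We do not know whether two such ultrafilters, of the same uncountable
size, must be powers of a single ultrafilter. Since
Theorem~\ref{thm:descent} holds on all sets, Euclid's algorithm would
terminate for them if it could be run. What is missing is a substitute
for the division provided by Proposition~\ref{prop:levi}.

\begin{thebibliography}{99}

\bibitem{Benhamou}
T.~Benhamou, \emph{Commutativity of cofinal types}, arXiv:2312.15261.

\bibitem{Blass}
A.~Blass, \emph{Orderings of ultrafilters}, Ph.D. thesis, Harvard
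University, 1970.

\bibitem{Booth}
D.~Booth, \emph{Ultrafilters on a countable set}, Ann. Math. Logic
\textbf{2} (1970), 1--24.

\bibitem{Borger}
R.~B\"orger, \emph{Coproducts and ultrafilters}, J. Pure Appl. Algebra
\textbf{46} (1987), 35--47.

\bibitem{FMS}
T.~Frayne, A.~C. Morel and D.~S. Scott, \emph{Reduced direct
  products}, Fund. Math. \textbf{51} (1962), 195--228.

\bibitem{Frolik}
Z.~Frol\'\i k, \emph{Sums of ultrafilters}, Bull. Amer. Math. Soc.
\textbf{73} (1967), 87--91.

\bibitem{Garner}
R.~Garner, \emph{Ultrafilters, finite coproducts and locally connected
  classifying toposes}, Ann. Pure Appl. Logic \textbf{171} (2020),
102831.

\bibitem{Goldberg}
G.~Goldberg, \emph{On products of ultrafilters}, J. Symb. Log.,
published online 2025; section numbers refer to arXiv:2102.04677.

\bibitem{Kanamori}
A.~Kanamori, \emph{Ultrafilters over a measurable cardinal}, Ann.
Math. Logic \textbf{10} (1976), 315--356.

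\bibitem{Lothaire}
M.~Lothaire, \emph{Combinatorics on words}, Addison--Wesley, 1983.

\bibitem{LS}
R.~C. Lyndon and M.-P. Sch\"utzenberger, \emph{The equation
  $a^M = b^Nc^P$ in a free group}, Michigan Math. J. \textbf{9} (1962),
289--298.

\bibitem{Moore}
J.~T. Moore, \emph{Nonexistence of idempotent means on free binary
  systems}, Canad. Math. Bull. \textbf{62} (2019), 577--581.

\bibitem{Rudin}
M.~E. Rudin, \emph{Partial orders on the types in $\beta N$}, Trans.
Amer. Math. Soc. \textbf{155} (1971), 353--362.

\bibitem{Yablo}
S.~Yablo, \emph{Paradox without self-reference}, Analysis \textbf{53}
(1993), 251--252.

\end{thebibliography}
\end{document}
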